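\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\Op}{O_{\mathbb P}}
\newcommand{\op}{o_{\mathbb P}}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\ba}{\bm a}
\newcommand{\bb}{\bm b}
\newcommand{\bs}{\bm s}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Singular vector fluctuations in the matrix denoising model:\\
a proof by counting walks}
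\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bao, Ding and Wang determined the fluctuations of the outlier singular vectors
and singular subspaces of $Y=S+X$, where $S$ is an arbitrary supercritical signal
of fixed rank and $X$ has i.i.d.\ entries. We give a short proof of both results
under the same assumptions, and correct one sign in their statement. The overlaps
are expanded in Chebyshev-type polynomials of $X$. A second moment bound for
self-avoiding walks controls the tail of the expansion, and one count of vertices
gives all joint cumulants of its terms. No local law is used. The only input from
random matrix theory is the location of the extreme singular values of $X$.
\end{abstract}

\section{Introduction}

Let $Y$ be the real $M\times n$ matrix
\begin{equation}\label{model}
Y=S+X,\qquad S=\sum_{i=1}^r d_i\bu_i\bv_i^\top .
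\end{equation}
The rank $r$ is fixed, and $(\bu_i)$ and $(\bv_i)$ are arbitrary deterministic
orthonormal families in $\R^M$ and $\R^n$. The noise $X=n^{-1/2}(\xi_{ij})$ has
i.i.d.\ entries, whose law may depend on $n$ and satisfies
\begin{equation}\label{moments}
\E\xi_{11}=0,\qquad \E\xi_{11}^2=1,\qquad \E|\xi_{11}|^l\le C_l\quad(l\ge3).
\end{equation}
All limits are taken in the regime
\begin{equation}\label{ratio}
n\to\infty,\qquad y:=M/n\to y_0\in(0,\infty).
\end{equation}
Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $Y^\top Y$, with orthonormal
eigenvectors $\widehat\bv_1,\widehat\bv_2,\dots$. For a nonempty set
$\cI\subset\{1,\dots,r\}$ we study
\[
R_{\cI}:=\sum_{i,j\in\cI}\langle\widehat\bv_i,\bv_j\rangle^2 .
\]
For $\cI=\{i\}$ this is the squared cosine of the angle between $\widehat\bv_i$
and $\bv_i$. For $\cI=\{1,\dots,r\}$ it measures how well the right singular
subspace of $S$ is recovered. The limiting distributions in these two cases are
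the main results of Bao, Ding and Wang \cite{BDW}. Our purpose is to prove them by
elementary means.

\subsection{On outliers of deformed random matrices}
A deformation of fixed rank creates outliers once it exceeds a threshold, as shown
by Baik, Ben Arous and P\'ech\'e \cite{BBP}. For \eqref{model}, the first order
limits of the outliers and of the overlaps are in \cite{BGN,Ding}. The
fluctuations are not universal. For outlier eigenvalues of deformed Wigner
matrices this was found in \cite{CDF} and extended to general deformations by
Knowles and Yin \cite{KY}. For eigenvectors, block diagonal deformations are
treated in \cite{CDM}. The proof in \cite{BDW} allows every signal and builds on
the isotropic local law \cite{BEKYY}. We know of no simpler earlier proof in that
generality.

\subsection{On walk expansions}
For non-Hermitian i.i.d.\ matrices, outliers have been studied by expanding the
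resolvent in powers and applying the method of moments \cite{Tao,BC,Raj}. The
closest of these works to ours is Rajagopalan's \cite{Raj}. We share its plan of
treating finitely many terms and a tail. We also use its argument for detaching
the few entries responsible for the non-Gaussian part of the limit; singling out
those entries goes back to \cite{KY}.

In the Hermitian setting, backtracking walks contribute to powers at leading
order, which complicates the count; see \cite{Duy} for a diagonal entry of a
Wigner matrix. Chebyshev polynomials are a known way to cancel backtracks
\cite{BY,FS}. Second moments of sums over self-avoiding walks were used down to
the spectral threshold in \cite{DHS}. The observation that such sums approximate
the resolvent appears, for Gaussian Wigner matrices, in \cite{BSXY}, and
Proposition~\ref{iso} below is an isotropic version of it.

\subsection{Organization}
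Section~\ref{s.main} contains the theorem and an outline of the argument.
Section~\ref{s.tools} expands the overlaps in a series. Section~\ref{s.proof}
derives the theorem from a cumulant estimate, which is proved in
Section~\ref{s.count}.

\section{Main results and methodology}\label{s.main}

\subsection{Main results}

\begin{assum}[Supercritical condition]\label{super}
For some constants $C,\delta>0$ we have $d_1\le C$, $d_r\ge y^{1/4}+\delta$, and
$d_i-d_{i+1}\ge\delta$ for $i<r$.
\end{assum}

We keep the notation of \cite{BDW}. Let $\kappa_l$ be the $l$-th cumulant of
$\xi_{11}$. For vectors, put $\bs_1(\ba)=\sum_\alpha\ba(\alpha)$ and
$\bs_{k,l}(\ba,\bb)=\sum_\alpha\ba(\alpha)^k\bb(\alpha)^l$. Define
\[
a(d)=\frac{d^4-y}{d^2(d^2+1)},\qquad
\theta(d)=\frac{d^4+2yd^2+y}{d^3(d^2+1)^2},\qquad
\psi(d)=\frac{d^6-3yd^2-2y}{d^3(d^2+1)^2},
\]
so that $a'=2\theta$ and $a=d(\theta+\psi)$, and
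\begin{multline}\label{VE}
\cV^E(d)=\frac{2}{d^4-y}\Big(2y(y+1)\theta(d)^2
-\frac{y(y-1)(5y+1)}{d(d^2+1)^2}\theta(d)\\
+\frac{(d^4+y)(d^2+y)^2}{d^3(d^2+1)^2}\psi(d)
+\frac{2y^2(y-1)^2}{d^2(d^2+1)^4}\Big).
\end{multline}
With $\theta_i=\theta(d_i)$ and $\psi_i=\psi(d_i)$, set
\begin{align}
\Delta&=\sum_{i\in\cI}\Big(2\theta_i\sqrt n\,\bu_i^\top X\bv_i
-\frac{2\psi_i}{d_i^2}\,\frac{\kappa_3}{n}\,\bs_1(\bu_i)\bs_1(\bv_i)\Big),
\label{Delta}\\
\cV&=\sum_{i\in\cI}\cV^E(d_i)
+\kappa_4\sum_{i,j\in\cI}
\frac{\psi_i\psi_j\,\bs_{2,2}(\bu_i,\bu_j)
+y\,\theta_i\theta_j\,\bs_{2,2}(\bv_i,\bv_j)}{d_id_j}\notag\\
&\quad+\frac{\kappa_3}{\sqrt n}\sum_{i,j\in\cI}\frac{4\theta_j}{d_i}
\Big(\theta_i\,\bs_{2,1}(\bv_i,\bv_j)\bs_1(\bu_j)
-\psi_i\,\bs_{2,1}(\bu_i,\bu_j)\bs_1(\bv_j)\Big).\label{V}
\end{align}

\begin{thm}[Right singular vectors and subspaces]\label{main}
Suppose that \eqref{moments}, \eqref{ratio} and Assumption~\ref{super} hold, and
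let $F=\sqrt n\,\big(R_{\cI}-\sum_{i\in\cI}a(d_i)\big)$. Then
\begin{equation}\label{char}
\E e^{\ii sF}-e^{-s^2\cV/2}\,\E e^{\ii s\Delta}\longrightarrow0
\qquad\text{for every }s\in\R .
\end{equation}
In particular, if $\cV\ge0$ and $\mathcal Z\sim\mathcal N(0,\cV)$ is independent
of $\Delta$, then $\E f(F)-\E f(\Delta+\mathcal Z)\to0$ for every bounded
continuous $f$.
\end{thm}

The choices $\cI=\{i\}$ and $\cI=\{1,\dots,r\}$ give Theorems 2.3 and 2.9 of
\cite{BDW}, with the following two amendments.

\begin{rem}[A sign]
In the arXiv text of \cite{BDW}, the first term of \eqref{Delta} carries a minus
sign. All other terms agree with ours. The sign has no effect if $\xi_{11}$ is
symmetric or if $\|\bu_i\|_\infty\|\bv_i\|_\infty\to0$ for all $i\in\cI$, but in
general it must be a plus. Indeed, let $r=1$ and let $\bu_1,\bv_1$ be the first
coordinate vectors. By \eqref{char}, the limit is $2\theta_1\xi_{11}$ plus an
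independent Gaussian. Its third cumulant is $8\theta_1^3\kappa_3$, and the minus
sign would reverse it.
\end{rem}

\begin{rem}[The quantity $\cV$]
The second line of \eqref{V} is a covariance, and it can make $\cV$ negative. Take
$r=1$, $d_1=1$, a coordinate vector $\bu_1$, the positive constant unit vector
$\bv_1$, and the two-point noise with $\kappa_3=1/\sqrt2$, $\kappa_4=-3/2$. Then
the limit of $\cV$ tends to $(\frac12-2\sqrt2)/16<0$ as $y_0\downarrow0$. The form
\eqref{char} covers such cases as well.
\end{rem}

\subsection{Proof strategy}
In \cite{BDW} the overlap is approximated by bilinear forms in a Green function
and its derivative, using the local law and the estimates of \cite{Ding}. A
recursion for the moments of these forms is then obtained by cumulant expansion.
This involves derivatives up to order four in the entries of $X$, and the argument
is run a second time for the subspace.

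We parametrize the Green function so that its deterministic approximation is the
identity, and work with its Taylor coefficients $P_k$. The overlap becomes an
explicit series in the variables $\sqrt n\,\ba^\top P_k\bb$. Two facts about these
variables suffice. They obey a geometric bound, which makes the series summable
under the supercritical condition (Proposition~\ref{iso}). Their cumulants are
sums over walks in which every vertex is visited at least twice, and only a few
configurations survive (Proposition~\ref{cum}). The variance $\cV^E$ then appears
as a sum of squares.

\section{Technical tools and Green function representation}\label{s.tools}

\subsection{Basic notions}
Constants $C$ do not depend on $n$, which is always taken large. The symbols $\Op$
and $\op$ have their usual meaning in probability.

We regard the $M$ row indices and the $n$ column indices as the two sides
$\mathsf V_1,\mathsf V_2$ of a complete bipartite graph, and write
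$\alpha\sim\beta$ for adjacent vertices. A \emph{walk} of length $|\gamma|=k$ is a
sequence $\gamma_0\sim\dots\sim\gamma_k$. Vectors in $\R^M$ and $\R^n$ are extended
by zero to $\mathsf V_1\sqcup\mathsf V_2$. Put
\[
H=(h_{\alpha\beta})=\begin{pmatrix}0&X\\X^\top&0\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}I_M&0\\0&yI_n\end{pmatrix},\qquad\text{so that}\quad
\Sigma_{\alpha\alpha}=\sum_{\beta\sim\alpha}\frac1n .
\]
Our Green function and its Taylor series at zero are
\[
G(\zeta)=(I-\zeta H+\zeta^2\Sigma)^{-1}=\sum_{k\ge0}\zeta^kP_k .
\]
Thus $P_0=I$, $P_1=H$ and $P_{k+1}=HP_k-\Sigma P_{k-1}$. The $P_k$ are real
symmetric, block diagonal for even $k$, and block off-diagonal for odd $k$. For
$k\ge1$ let
\[
Z_k(\ba,\bb)=\sqrt n\,\ba^\top P_k\bb .
\]
We write $t=\zeta^2$ throughout, and set $\rho=(y^{1/4}+\delta/2)^{-1}$ and
$q=\rho^2\sqrt y$. Both $q$ and $(\rho d_i)^{-1}$ are bounded by a constant smaller
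than one.

We quote two classical results. By the Bai--Yin theorem (\cite{BY}; see also
\cite[Theorem 5.11]{BS}), if the law of $\xi_{11}$ is fixed, then the largest and
the $\min(M,n)$-th singular values of $X$ converge in probability to
$1+\sqrt{y_0}$ and $|1-\sqrt{y_0}|$. By Lata{\l}a's inequality \cite{Lat}, an
$M\times n$ matrix $B$ with i.i.d.\ centered entries satisfies
$\E\|B\|\le C\sqrt{M+n}\,(\E B_{11}^4)^{1/4}$.

The second result is needed only to extend the first to laws depending on $n$.
By \eqref{moments}, every subsequence has a further one along which $\xi_{11}$
converges in law, hence in $L^4$ under a suitable coupling. Replacing each entry
by its limit then changes $X$ by $\op(1)$ in norm.

\begin{lem}\label{event}
There is a constant $C_0$ such that $\mathbb P(\Omega)\to1$, where $\Omega$ is the
event that $G(\zeta)$ exists and $\|G(\zeta)\|\le C_0$ for all $|\zeta|\le\rho$.
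\end{lem}

\begin{proof}
In the singular bases of $X$, the matrix $I-\zeta H+\zeta^2\Sigma$ splits into
scalars $1+\min(1,y)t$, of modulus at least $1-q$, and one $2\times2$ block for
each singular value $\sigma$. Uniformly over the blocks,
$\sigma^2=1+y+2\sqrt y\cos\vartheta+\op(1)$ with $\vartheta$ real. So the entries
of a block are bounded, and its determinant
\[
(1+t)(1+yt)-t\sigma^2=(1-e^{\ii\vartheta}\sqrt y\,t)(1-e^{-\ii\vartheta}\sqrt y\,t)+\op(1)
\]
has modulus at least $(1-q)^2-\op(1)$.
\end{proof}

\subsection{An isotropic estimate}

\begin{pro}\label{iso}
For all deterministic real unit vectors $\ba,\bb$ and all $k\ge1$,
\[
\E\big[\mathbf 1_\Omega Z_k(\ba,\bb)^2\big]\le C\rho^{-2k},
\]
where $C$ does not depend on $k,\ba,\bb$.
\end{pro}

\begin{proof}
By Cauchy's formula and Jensen's inequality, it suffices to show that
\begin{equation}\label{isoG}
\E\big[\mathbf 1_\Omega|\ba^\top(G(\zeta)-I)\bb|^2\big]\le C/n
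\qquad\text{for }|\zeta|=\rho .
\end{equation}
Let $\mathcal S_\alpha$ be the set of self-avoiding walks starting at $\alpha$,
including the one of length zero. We approximate $G\bb$ by the vector
\[
\phi(\alpha)=\sum_{\gamma\in\mathcal S_\alpha}\omega(\gamma),\qquad\text{where}\quad
\omega(\gamma)=\zeta^kh_{\gamma_0\gamma_1}\cdots h_{\gamma_{k-1}\gamma_k}\bb(\gamma_k),
\quad k=|\gamma| .
\]
Now $\zeta(H\phi)(\alpha)$ is the sum of $\omega(\gamma)$ over the walks from
$\alpha$ of positive length that become self-avoiding when $\gamma_0$ is deleted.
Such a walk is self-avoiding, or has $\gamma_2=\alpha$, or has $\gamma_l=\alpha$
for some $l\ge4$. Let $\mathcal L_\alpha$ be the set of walks of the third kind.
Those of the first kind sum to $\phi(\alpha)-\bb(\alpha)$. Hence
$(I-\zeta H+\zeta^2\Sigma)\phi=\bb-\varepsilon$, where
\[
\varepsilon(\alpha)=
\zeta^2\sum_{\gamma\in\mathcal S_\alpha}\ \sum_{\beta\sim\alpha,\ \beta\notin\gamma}
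\Big(h_{\alpha\beta}^2-\frac1n\Big)\omega(\gamma)
-\zeta^2\sum_{\gamma\in\mathcal S_\alpha}\frac{N_\gamma}{n}\,\omega(\gamma)
+\sum_{\gamma\in\mathcal L_\alpha}\omega(\gamma),
\]
and $N_\gamma\le|\gamma|$ is the number of neighbors of $\alpha$ that lie on
$\gamma$.

Consider any one of these three sums, or the sum
$\ba^\top(\phi-\bb)=\sum\ba(\gamma_0)\omega(\gamma)$ over self-avoiding walks of
positive length. Each term is a constant times a product of independent centered
factors, one for each edge in some set. Terms with different edge sets are
therefore orthogonal. The edge set is a path, or a cycle with a path attached, and
it determines the term up to at most two orientations. So the second moment of the
sum is at most twice the sum of the second moments of its terms.

At most $Cn^ky^{k/2}$ walks of length $k$ end at a given vertex. For $k\ge1$, at
most $Cn^{k-1}y^{k/2}$ of them also have a given starting point. At most
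$Ckn^{k-1}y^{k/2}$ of them belong to $\bigcup_\alpha\mathcal L_\alpha$, since such
a walk is determined by $(\gamma_1,\dots,\gamma_k)$ and $l$. Using also
$\Var(h_{\alpha\beta}^2)\le Cn^{-2}$, we obtain
\[
\E\|\varepsilon\|^2\le C\sum_{k\ge0}q^k\Big(\frac1n+\frac{k^2}{n^2}+\frac kn\Big)\le\frac Cn,
\qquad
\E|\ba^\top(\phi-\bb)|^2\le\frac Cn\sum_{k\ge1}q^k\le\frac Cn .
\]
On $\Omega$ we have $(G-I)\bb=(\phi-\bb)+G\varepsilon$ and $\|G\|\le C_0$. This
proves \eqref{isoG}.
\end{proof}

\subsection{Green function representation}
Define
\begin{equation}\label{ck}
c_k(d)=d^{-2k-2}\big(d\theta(d)-ka(d)\big);\qquad\text{in particular}\quad
c_0=\frac{\theta}{d},\quad c_1=-\frac{\psi}{d^3}.
\end{equation}
For $1\le i\le r$ and $k\ge0$ put
\[
Q_{ik}=c_k(d_i)Z_{2k+2}(\bv_i,\bv_i)+2d_ic_k(d_i)Z_{2k+1}(\bu_i,\bv_i)
+d_i^2c_{k+1}(d_i)Z_{2k+2}(\bu_i,\bu_i).
\]
By Proposition~\ref{iso},
\begin{equation}\label{tail}
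\E\big[\mathbf 1_\Omega|Q_{ik}|\big]\le C(k+1)(\rho d_i)^{-2k}.
\end{equation}

\begin{lem}\label{rep}
For $1\le i,j\le r$,
\[
\langle\widehat\bv_i,\bv_j\rangle^2
=\delta_{ij}\Big(a(d_i)+\frac{\mathbf 1_\Omega}{\sqrt n}\sum_{k\ge0}Q_{ik}\Big)+\Op(n^{-1}).
\]
\end{lem}

\begin{proof}
We work on $\Omega$, and reduce to a $2r\times2r$ problem as in \cite{BGN,BDW}.
Choose a constant $\epsilon>0$ so small that the discs
$\mathbb D_i=\{|t-d_i^{-2}|\le\epsilon\}$ are disjoint and contained in
$\{\operatorname{Re}t>\epsilon,\ |t|<\rho^2-\epsilon\}$. On them take
$\zeta=\sqrt t$.

Let $\widehat G$ be defined like $G$, with $Y$ in place of $X$. Let $\cU$ have
columns $\bu_1,\dots,\bu_r,\bv_1,\dots,\bv_r$, and let
$\mathcal D=\left(\begin{smallmatrix}0&D\\D&0\end{smallmatrix}\right)$ with
$D=\operatorname{diag}(d_i)$. Then
$\widehat G^{-1}=G^{-1}-\zeta\,\cU\mathcal D\cU^\top$. Summing the Taylor series
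with Proposition~\ref{iso} shows that $E:=\cU^\top G\cU-I$ is $\Op(n^{-1/2})$,
uniformly on the discs. The matrix $J=(I-\zeta\mathcal D)^{-1}$ is bounded on their
boundaries. By the Woodbury formula, with probability tending to one $\widehat G$
exists on these boundaries, and uniformly there
\[
\cU^\top\widehat G\,\cU=\big((I+E)^{-1}-\zeta\mathcal D\big)^{-1}=J+JEJ+\Op(n^{-1}).
\]
Column $r+j$ of $\cU J$ is $(\bv_j+\zeta d_j\bu_j)/(1-d_j^2t)$. Therefore
\begin{equation}\label{exp}
\bv_j^\top\widehat G\bv_j=\frac1{1-d_j^2t}
+\frac1{\sqrt n}\,\frac{tf_j(t)}{(1-d_j^2t)^2}+\Op(n^{-1}),
\end{equation}
where the function
\[
f_j(t)=\sum_{k\ge0}t^k\big(Z_{2k+2}(\bv_j,\bv_j)+2d_jZ_{2k+1}(\bu_j,\bv_j)
+d_j^2t\,Z_{2k+2}(\bu_j,\bu_j)\big)
\]
is analytic for $|t|<\rho^2$.

Put $z(t)=(1+t)(1+yt)/t$ and $A(t)=(1-yt^2)/(1+t)$. By the Schur complement
formula, the lower right block of $\widehat G$ is
$\frac{1+t}{t}(z(t)-Y^\top Y)^{-1}$. Also $\frac{t}{1+t}z'(t)=-A(t)/t$. On
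$0<|t|<y^{-1/2}$ the map $z$ is injective, and it is real only for real $t$. It is
decreasing on $(0,y^{-1/2})$. So the sets $\Lambda_i=z(\mathbb D_i)\cap\R$ are
disjoint intervals with
\[
\Lambda_1>\dots>\Lambda_r>z(\rho^2)=(1+\sqrt y)^2+(1-q)^2/\rho^2 .
\]
Let $\Pi_i$ be the spectral projection of $Y^\top Y$ onto $\Lambda_i$. Cauchy's
formula, the substitution $z=z(t)$ and \eqref{exp} give
\begin{align}
\bv_j^\top\Pi_i\bv_j
&=-\frac1{2\pi\ii}\oint_{\partial\mathbb D_i}\frac{A(t)}{t}\,
\bv_j^\top\widehat G\bv_j\,dt\notag\\
&=\delta_{ij}\Big(A(d_i^{-2})-\frac{(Af_i)'(d_i^{-2})}{d_i^4\sqrt n}\Big)+\Op(n^{-1}).
\label{res}
\end{align}
We have $A(d^{-2})=a(d)$, hence $A'(d^{-2})=-d^3\theta(d)$ and
$-d^{-4}(t^kA)'(d^{-2})=c_k(d)$. Thus \eqref{res} is the expression in the lemma.

It remains to identify $\Pi_i$. By \eqref{res} and \eqref{tail},
$\bv_i^\top\Pi_i\bv_i=a(d_i)+\op(1)$, and $a(d_i)$ is bounded away from zero. So
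with probability tending to one, each of the $r$ intervals contains an eigenvalue
of $Y^\top Y$, while $\mu_{r+1}\le\|X\|^2<z(\rho^2)$ by Weyl's inequality. Then
$\Lambda_i$ contains $\mu_i$ and no other eigenvalue, and
$\Pi_i=\widehat\bv_i\widehat\bv_i^\top$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s.proof}

The following proposition describes the joint law of the terms in
Lemma~\ref{rep}. We call $k$ the \emph{degree} of $Z_k(\ba,\bb)$.

\begin{pro}\label{cum}
Consider variables of the forms $Z_{2k+1}(\bu,\bv)$, $Z_{2k+2}(\bu,\bu)$ and
$Z_{2k+2}(\bv,\bv)$ with $k\ge0$. Here $\bu\in\R^M$ and $\bv\in\R^n$ are
deterministic, have norm at most one, and may change from one variable to another.
For fixed degrees, the following hold up to errors $O(n^{-1/2})$, uniformly in the
vectors.
\begin{enumerate}
\item[(1)] All means vanish, except for
$\E Z_3(\bu,\bv)=\kappa_3n^{-1}\bs_1(\bu)\bs_1(\bv)$.
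\item[(2)] All covariances vanish, except for
\begin{align*}
\Cov\big(Z_{2k+1}(\bu,\bv),Z_{2k+1}(\bu',\bv')\big)
&=y^k\langle\bu,\bu'\rangle\langle\bv,\bv'\rangle,\\
\Cov\big(Z_{2k+2}(\bu,\bu),Z_{2k+2}(\bu',\bu')\big)
&=2y^k\langle\bu,\bu'\rangle^2+\delta_{k0}\,\kappa_4\,\bs_{2,2}(\bu,\bu'),\\
\Cov\big(Z_{2k+2}(\bv,\bv),Z_{2k+2}(\bv',\bv')\big)
&=2y^{k+1}\langle\bv,\bv'\rangle^2+\delta_{k0}\,y\kappa_4\,\bs_{2,2}(\bv,\bv'),\\
\Cov\big(Z_2(\bu,\bu),Z_1(\bu',\bv')\big)
&=\kappa_3n^{-1/2}\bs_{2,1}(\bu,\bu')\bs_1(\bv'),\\
\Cov\big(Z_2(\bv,\bv),Z_1(\bu',\bv')\big)
&=\kappa_3n^{-1/2}\bs_{2,1}(\bv,\bv')\bs_1(\bu').
\end{align*}
\item[(3)] A joint cumulant of fixed order $p\ge3$ vanishes unless all its
arguments have degree one. In that case it is $O(\|\bu\|_\infty\|\bv\|_\infty)$,
where $Z_1(\bu,\bv)$ is any one of the arguments.
\end{enumerate}
\end{pro}

We postpone its proof to Section~\ref{s.count} and first deduce the theorem.

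\begin{proof}[Proof of Theorem \ref{main}]
Fix $N\ge1$, and write
\[
\cQ_N:=\sum_{i\in\cI}\sum_{k=0}^NQ_{ik}=L+W,\qquad
L=\sum_{i\in\cI}2\theta_iZ_1(\bu_i,\bv_i),
\]
so that $W$ consists of the terms of degree at least two.

\medskip\noindent\emph{Step 1: mean and variance.}
By \eqref{ck}, the coefficients of $Z_2(\bv_i,\bv_i)$, $Z_2(\bu_i,\bu_i)$ and
$Z_3(\bu_i,\bv_i)$ in $W$ are $\theta_i/d_i$, $-\psi_i/d_i$ and $-2\psi_i/d_i^2$.
Proposition~\ref{cum} and the orthonormality of the singular vectors give
\begin{equation}\label{mv}
L+\E W=\Delta+o(1),\qquad \Var W+2\Cov(L,W)=\cV_N+o(1).
\end{equation}
Here $\cV_N$ is \eqref{V} with $\cV^E(d)$ replaced by the terms with $k\le N$ on
the left side of
\begin{equation}\label{series}
\sum_{k\ge0}\big(2y^{k+1}c_k^2+2d^4y^kc_{k+1}^2\big)+\sum_{k\ge1}4d^2y^kc_k^2
=2yc_0^2+2(d^2+y)^2\sum_{k\ge0}y^kc_{k+1}^2 .
\end{equation}
We check that \eqref{series} equals $\cV^E(d)$. Put $x=d^2$ and $\lambda=y/x^2$.
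Then $c_{k+1}=-x^{-k-2}(d\psi+ka)$ and $a=(1-\lambda)x/(x+1)$. The mean and
variance of a geometric distribution give
\begin{align*}
\sum_{k\ge0}y^kc_{k+1}^2
&=\frac{1}{x^4(1-\lambda)}\bigg[\Big(d\psi+\frac{a\lambda}{1-\lambda}\Big)^2
+\frac{a^2\lambda}{(1-\lambda)^2}\bigg]\\
&=\frac{(x^3-2yx-y)^2+yx^2(x+1)^2}{x^4(x^2-y)(x+1)^4}.
\end{align*}
After multiplication by $\frac12x^3(x^2-y)(x+1)^4$, both \eqref{series} and
\eqref{VE} expand to
\[
x^7+2yx^6+(y^2-2y)x^5-2y^2x^4+(y^3+5y^2+y)x^3+(8y^3+6y^2)x^2+(8y^3+y^2)x+2y^3 .
\]
Since $y/d_i^4$ stays away from one, $\cV_N\to\cV$ as $N\to\infty$, uniformly in
$n$.

\medskip\noindent\emph{Step 2: detaching the non-Gaussian part.}
Let $\cB$ be the set of vertices at which some $\bu_i$ or $\bv_i$ exceeds
$n^{-1/10}$ in modulus. Then $|\cB|\le2rn^{1/5}$. Write $\ba^{\cB}$ for the
restriction of $\ba$ to $\cB$, and $\ba^\circ=\ba-\ba^{\cB}$. Split
$L=L_{\cB}+L_\circ$, where
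\[
L_{\cB}=\sum_{i\in\cI}2\theta_iZ_1(\bu_i^{\cB},\bv_i^{\cB}),\qquad
L_\circ=\sum_{i\in\cI}2\theta_i\big(Z_1(\bu_i^\circ,\bv_i)+Z_1(\bu_i^{\cB},\bv_i^\circ)\big).
\]
Resample independently the entries of $X$ whose row and column both lie in $\cB$,
and mark the resulting quantities with a prime. Comparing Taylor coefficients in
$G-G'=\zeta G(H-H')G'$ gives, for unit vectors $\ba,\bb$,
\[
|Z_k(\ba,\bb)-Z_k'(\ba,\bb)|\le\sum_{l+m=k-1}
\sqrt n\,\|H-H'\|_{\mathrm F}\,\|(P_l\ba)^{\cB}\|\,\|(P'_m\bb)^{\cB}\| .
\]
Here $\sqrt n\,\|H-H'\|_{\mathrm F}=\Op(|\cB|)$. Each of the last two factors is at
most one if its index is zero. Otherwise it is $\Op(\sqrt{|\cB|/n})$, by
Proposition~\ref{iso} applied with coordinate vectors. For $k\ge2$ at least one
index is positive, so $W-W'=\Op(n^{-1/5})$. Moreover $L_\circ+W'$ is independent of
$L_{\cB}$ and has the law of $L_\circ+W$. Hence
\begin{equation}\label{fact}
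\E e^{\ii s\cQ_N}=\E e^{\ii sL_{\cB}}\,\E e^{\ii s(L_\circ+W)}+o(1).
\end{equation}

\medskip\noindent\emph{Step 3: the Gaussian part.}
By Proposition~\ref{cum}, both $L_\circ+W$ and $L_\circ$ have bounded mean and
variance, and their higher cumulants tend to zero. Applying the method of moments
to each of them, along subsequences, we get
\[
\E e^{\ii s(L_\circ+W)}=\E e^{\ii sL_\circ}\,
\exp\Big(\ii s\,\E W-\frac{s^2}2\big(\Var W+2\Cov(L_\circ,W)\big)\Big)+o(1).
\]
Since $|\bs_1(\ba^{\cB})|\le\sqrt{|\cB|}$ for unit $\ba$, part (2) of the
proposition gives $\Cov(L_{\cB},W)=o(1)$. We may thus replace $L_\circ$ by $L$ in
the covariance. As $L_{\cB}$ and $L_\circ$ are independent, \eqref{fact} and
\eqref{mv} yield
\[
\E e^{\ii s\cQ_N}=e^{-s^2\cV_N/2}\,\E e^{\ii s\Delta}+o(1).
\]
By Lemma~\ref{rep} and \eqref{tail},
$\limsup_n|\E e^{\ii sF}-\E e^{\ii s\cQ_N}|\to0$ as $N\to\infty$. This proves
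\eqref{char}.

Finally, if $\cV\ge0$, then $\Delta+\mathcal Z$ is bounded in $L^2$. Every
subsequence has a further one along which it converges in law. By \eqref{char} and
L\'evy's theorem, $F$ has the same limit there. The last assertion follows.
\end{proof}

\section{Proof of Proposition \ref{cum}}\label{s.count}

\emph{Step 1: walks.}
By the recursion, $P_k$ is the sum of all words of total degree $k$ in the letters
$H$, of degree one, and $-\Sigma$, of degree two. Call two consecutive steps
$\alpha\to\beta\to\alpha$ a \emph{backtrack}. Since
$\Sigma_{\alpha\alpha}=\sum_{\beta\sim\alpha}1/n$, the letter $-\Sigma$ can be read
as a backtrack of weight $-1/n$. Thus $(P_k)_{\alpha\beta}$ is the sum, over walks
$\gamma$ of length $k$ from $\alpha$ to $\beta$, of
\[
w(\gamma)=\sum_{\mathcal M}\Big(-\frac1n\Big)^{|\mathcal M|}
\prod_{\text{steps $e$ of $\gamma$ outside }\mathcal M}h_e ,
\]
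where $\mathcal M$ runs over the families of backtracks of $\gamma$ that share no
step, including the empty family. For example,
$w(\alpha\beta\alpha)=h_{\alpha\beta}^2-1/n$ and
$w(\alpha\beta\alpha\beta)=h_{\alpha\beta}^3-2h_{\alpha\beta}/n$.

Write $\mathcal C$ for the joint cumulant. By multilinearity, the joint cumulant of
$Z_{k_1}(\ba_1,\bb_1),\dots,Z_{k_p}(\ba_p,\bb_p)$ is
\begin{equation}\label{sum}
n^{p/2}\sum_{\gamma^1,\dots,\gamma^p}
\mathcal C\big(w(\gamma^1),\dots,w(\gamma^p)\big)
\prod_{j=1}^p\ba_j(\gamma^j_0)\,\bb_j(\gamma^j_{k_j}),\qquad |\gamma^j|=k_j .
\end{equation}
By \eqref{moments}, the inner cumulant is $O(n^{-m/2})$ with $m=\sum_jk_j$. It
vanishes unless both of the following hold.
\begin{enumerate}
\item[(i)] The walks cannot be divided into two nonempty groups with no common
edge.
\item[(ii)] No edge is used only by a single step, or only by a single backtrack.
\end{enumerate}
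Condition (i) follows from independence. If (ii) fails at an edge $e$, then one
$w(\gamma^j)$ contains the centered factor $h_e$ or $h_e^2-1/n$. This factor is
independent of the rest of $w(\gamma^j)$ and of the other weights, so the cumulant
is zero.

\medskip\noindent\emph{Step 2: counting vertices.}
A pair $(j,l)$ is a \emph{visit} to the vertex $\gamma^j_l$. It is \emph{inner} if
$0<l<k_j$, and \emph{terminal} otherwise. The \emph{edges of a visit} are those of
the one or two steps adjacent to it. Condition (ii) implies:
\begin{equation}\label{star}
\text{each edge of a visit to $\alpha$ is an edge of another visit to $\alpha$.}
\end{equation}
In particular, every vertex that is visited has at least two visits.

Group the tuples in \eqref{sum} into finitely many \emph{shapes}, identifying those
that differ by a relabeling of the vertices within each side. Consider a vertex of
a shape with $\iota$ inner and $\tau$ terminal visits. It carries $\tau$ of the
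vectors $\ba_j,\bb_j$. Summing the modulus of their product over the label of the
vertex gives at most $Cn$, $C\sqrt n$ or $1$, according as $\tau=0$, $\tau=1$ or
$\tau\ge2$. There are $m-p$ inner visits in all, so the prefactor $n^{(p-m)/2}$
supplies $n^{-1/2}$ for each of them. The contribution of the shape is therefore at
most
\[
C\prod_{\text{vertices}}n^{((2-\tau)_+-\iota)/2}.
\]
Since $\iota+\tau\ge2$, no exponent is positive. Up to $O(n^{-1/2})$, we may keep
only the shapes in which all exponents are zero. Calling a vertex \emph{inner} if
it has an inner visit, this means:
\begin{enumerate}
\item[(iii)] Every inner vertex has exactly two visits.
\end{enumerate}

\medskip\noindent\emph{Step 3: the surviving shapes.}
By \eqref{star} and (iii), the two visits to an inner vertex have the same edges.
So an inner vertex is of one of two kinds. A \emph{crossing} has two edges, each
used exactly twice, and both of its visits pass from one edge to the other. A
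\emph{leaf} has one edge, used three or four times. Comparing these multiplicities
shows that no used edge joins a leaf to a crossing. Note also that a walk must end
at any non-inner vertex that it reaches. There are three cases.

\begin{enumerate}
\item[(A)] \emph{There is no inner vertex.} All walks are single steps. By (i) and
(ii), they use the same edge and $p\ge2$.

\item[(B)] \emph{There is a crossing.} Follow a walk through it in both directions,
up to the first vertex that is not a crossing. The two vertices so reached are not
leaves, so they are not inner, and the walk ends there. The walk is thus a path or
a cycle. The other visit to the crossing belongs to a second walk, which for the
same reason follows the same route. No further walk uses these edges. By (i),
$p=2$, and $\gamma^2$ is $\gamma^1$ or its reverse.

\item[(C)] \emph{There is a leaf $\beta$,} with edge $\alpha\beta$. If $\alpha$ is
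inner, it is also a leaf, and by (i) no other edge occurs. There are then four
visits, at least two of them inner, so $p=1$ and the walk crosses this edge three
times. If $\alpha$ is not inner, then one walk through $\beta$ is
$\alpha\beta\alpha$. The other is either $\alpha\beta\alpha$ or a single step along
that edge. By (i), $p=2$.
\end{enumerate}

\medskip\noindent\emph{Step 4: evaluation.}
For $p=1$ only the walks $\alpha\beta\alpha\beta$ survive. Their weight has mean
$\kappa_3n^{-3/2}$, which gives (1).

For $p\ge3$ only case (A) occurs. With arguments $Z_1(\ba_j,\bb_j)$, where
$\ba_j\in\R^M$ and $\bb_j\in\R^n$, it contributes
$\kappa_p\sum_{\alpha,\beta}\prod_j\ba_j(\alpha)\bb_j(\beta)$. Bound one factor by
its maximum and apply the Cauchy--Schwarz inequality to two others. This gives (3).

Let $p=2$. In cases (A) and (B) the two walks have the same length $l$, and their
weights have covariance $n^{-l}$. Given the endpoints, the inner vertices can be
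chosen in $y^\nu n^{l-1}(1+O(1/n))$ ways, where $\nu$ is the number of inner
positions on the side $\mathsf V_1$. We have $\nu=k$ for $Z_{2k+1}(\bu,\bv)$ and
$Z_{2k+2}(\bu,\bu)$, and $\nu=k+1$ for $Z_{2k+2}(\bv,\bv)$. Summing over all
endpoints and over the two relative orientations gives
\[
y^\nu\big(\langle\ba_1,\ba_2\rangle\langle\bb_1,\bb_2\rangle
+\langle\ba_1,\bb_2\rangle\langle\bb_1,\ba_2\rangle\big)+O(1/n).
\]
For $l=2$ this sum includes the pairs $(\alpha\beta\alpha,\alpha\beta\alpha)$ of
case (C), and assigns each the value $2n^{-2}$. Their true covariance is
$(2+\kappa_4)n^{-2}$. The difference is
$\kappa_4y^\nu\sum_\alpha\ba_1(\alpha)\bb_1(\alpha)\ba_2(\alpha)\bb_2(\alpha)$,
which completes the first three formulas in (2). The only remaining pairs consist
of $\alpha\beta\alpha$ and a single step along the same edge. Their covariance is
$\kappa_3n^{-3/2}$, and summing over $\alpha\sim\beta$ gives the last two formulas.
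\hfill$\square$

\end{document}
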